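\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}

\title{The Number of Indecomposable Algebraic Integers of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article deals with the indecomposable (Voronoi-relevant) vectors of the lattice formed by all algebraic integers. Van Gent proved that the logarithm of the number of those of degree at most $n$ lies asymptotically between $\frac14(\log 2)n^2$ and $\frac12(1+\log 2)n^2$. We determine the constant: the number is $2^{n^2/2+o(n^2)}$. We also show that almost all of them have squared length close to $2\sqrt e$.
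\end{abstract}

\maketitle

\section{Introduction}

A nonzero vector of a Euclidean lattice is called indecomposable if it is not a sum of two nonzero lattice vectors with nonnegative inner product. By a classical theorem of Voronoi, these are exactly the vectors which define the facets of the Voronoi cell, and a lattice of rank $n$ has at most $2(2^n-1)$ of them.

Van Gent \cite{vG} studied this notion for the ring $\overline\Z$ of all algebraic integers, which is a lattice of infinite rank with respect to the quadratic form
\[
q(\alpha)=\frac1{[\Q(\alpha):\Q]}\sum_{\sigma\colon\Q(\alpha)\to\C}|\sigma(\alpha)|^2 .
\]
Indecomposability is hard to recognize here, because the two summands may lie in any extension of $\Q(\alpha)$. Every $\alpha$ with $0<q(\alpha)<2$ is indecomposable, and the theorem of Fekete and Szeg\H{o} \cite{FS} leads to decompositions when $q(\alpha)>4$. In between, van Gent showed that $\alpha$ has only finitely many decompositions if $q(\alpha)<2\sqrt e$. For the number $N(n)$ of indecomposable algebraic integers of degree at most $n$, he obtained the bounds
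\[
\tfrac14(\log2)\,n^2+O(n\log n)\le\log N(n)\le\tfrac12(1+\log2)\,n^2+O(n\log n).
\]
The two constants are approximately $0.173$ and $0.847$, and we know of no later improvement. The following theorem closes the gap.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}[(a)]
\item We have $N(n)=2^{n^2/2+o(n^2)}$.
\item For every $\varepsilon>0$ there is $c>0$ such that, for large $n$, all but at most $e^{-cn^2}N(n)$ indecomposable algebraic integers $\alpha$ of degree at most $n$ satisfy $|q(\alpha)-2\sqrt e|\le\varepsilon$.
\end{enumerate}
\end{theorem}

Section 2 fixes the notation and states the three results on arithmetic surfaces that we need. The lower bound is proved in Section 3. There we show that a decomposition of a sufficiently general $\alpha$ with $q(\alpha)<2\sqrt e$ would be given by an algebraic function of $\alpha$, and we exclude such functions by taking a norm.

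Sections 4 and 5 concern the upper bound. In Section 4 we estimate the number of points of large degree and small height on a fixed curve. In Section 5 we attach such a point to an indecomposable $\alpha$ with $q(\alpha)>2\sqrt e$, and deduce that these $\alpha$ are rare. The principle behind this step is that algebraic integers with a prescribed distribution exist unless some polynomial obstructs them. Over $\Q$ it is due to Smith \cite{Sm} and Orloski and Sardari \cite{OS}. We derive the version over $\Q(\alpha)$ that we need from a theorem of Zhang \cite{Zh}.

\section{Preliminaries}

Since $4\langle\beta,\alpha-\beta\rangle=q(\alpha)-q(\alpha-2\beta)$, a nonzero $\alpha\in\overline\Z$ is \emph{indecomposable} if and only if
\[
q(\alpha-2\beta)>q(\alpha)\qquad\text{for all }\beta\in\overline\Z\setminus\{0,\alpha\}.
\]

For an expression involving finitely many algebraic numbers, $\E$ denotes its average over the embeddings into $\C$ of a number field containing them. Similarly, $\E_p$ denotes the average over the embeddings into $\C_p$. Thus $q(\alpha)=\E|\alpha|^2$, and the Weil height is
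\[
h(\beta)=\E\log^+|\beta|+h_0(\beta),\qquad\text{where }h_0(\beta)=\sum_p\E_p\log^+|\beta|_p.
\]
We write $v$ for the valuation of $\C_2$ with $v(2)=1$.

A compactly supported probability measure $\lambda$ on $\C$ has \emph{potential} $U_\lambda(z)=\int\log|z-\zeta|\,d\lambda(\zeta)$ and \emph{energy} $I_\lambda=\int U_\lambda\,d\lambda$. For two such measures of finite energy,
\begin{equation}\label{energy}
I_\nu\le2\int U_\lambda\,d\nu-I_\lambda .
\end{equation}
The uniform measure on the disc $|z|\le R$ has second moment $R^2/2$. Its potential and energy are
\[
U_R(z)=\begin{cases}\log R-\frac12+\frac{|z|^2}{2R^2}&\text{if }|z|\le R,\\ \log|z|&\text{if }|z|\ge R,\end{cases}
\qquad I_R=\log R-\tfrac14 .
\]
The first expression is an upper bound for $U_R$ on all of $\C$, so
\begin{equation}\label{moment}
\E\,U_R(\alpha)\le I_R+\frac{q(\alpha)-R^2/2}{2R^2}.
\end{equation}
We put $R_0=2e^{1/4}$. Then $I_{R_0}=\log2$ and $R_0^2/2=2\sqrt e$.

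By a \emph{curve} we mean a regular integral projective curve over $\Q$, not necessarily geometrically connected. All degrees are taken over $\Q$. A \emph{model} of a curve is a regular projective flat model over $\Z$. Hermitian line bundles on models are written additively and may have rational coefficients. Their \emph{degree} is the degree on the generic fibre. If $D$ is a divisor on the generic fibre, then $M\cdot D$ is the arithmetic degree of $M$ on the closure $\overline D$. A Hermitian line bundle is \emph{nef} if it has semipositive curvature and nonnegative arithmetic degree on every integral one-dimensional closed subscheme. We shall use the following results.
\begin{itemize}
\item \emph{Hodge index theorem} \cite{Fa,Hr}. If $L$ has degree $0$, then $L^2\le0$. By approximation, this also holds for differences of continuous semipositive metrics.
\item \emph{Zhang's theorem} \cite[Theorem 1.3]{Zh}. Let a line bundle $L$ have a smooth metric of semipositive curvature. Suppose that $L^2>0$ and that $L$ has positive arithmetic degree on every integral one-dimensional closed subscheme. Then for all large $k$, the group $H^0(kL)$ has a $\Z$-basis of sections of supremum norm less than $1$.
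\item \emph{The bound of Yuan and Zhang} \cite{YZ}. If $L$ is a nef line bundle of degree $N\ge2$, then
\[
\log\#\{s\in H^0(L):\|s\|_{\sup}\le1\}\le\Big(\frac12+O\Big(\frac1N\Big)\Big)L^2+O(N\log N).
\]
The implied constants depend only on the generic fibre.
\end{itemize}

Let $M_R$ be the bundle $\OO(1)$ on $\PP^1_\Z$ with the metric $-\log\|1\|=U_R$. Then $M_R^2=I_R$, and for the closed point given by an algebraic number $\rho$ we have
\[
M_R\cdot\rho=[\Q(\rho):\Q]\,h_R(\rho),\qquad\text{where }h_R(\rho)=\E\,U_R(\rho)+h_0(\rho).
\]

\section{Construction of indecomposable integers}

We begin with two lemmas which are needed for both bounds. The first one limits the relative degree of numbers close to $\alpha/2$.

\begin{lemma}\label{degree}
Let $R>0$, let $\alpha,\beta$ be algebraic numbers, and put $m=[\Q(\alpha,\beta):\Q(\alpha)]$. Then
\[
\E\,U_R(\alpha-2\beta)+h_0(\beta)\ge\frac{I_R+\log2}{2}-O_R\Big(\frac{\log 2m}{m}\Big).
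\]
\end{lemma}

\begin{proof}
Given $z_1,\dots,z_m\in\C$, let $\nu$ be the average of the uniform measures on the circles of radius $1/m$ around these points. The mutual energy of the $i$th and $j$th circle is at least $\log|z_i-z_j|$, and $U_R$ is Lipschitz. Hence \eqref{energy} gives
\[
\sum_{i\ne j}\log|z_i-z_j|\le2m\sum_iU_R(z_i)-m^2I_R+O_R(m\log2m).
\]
Let $\beta_1,\dots,\beta_m$ be the conjugates of $\beta$ over $\Q(\alpha)$. At each complex embedding of $\Q(\alpha)$ we apply this inequality to $z_i=\alpha-2\beta_i$. At finite places we use $\log|\beta_i-\beta_j|_p\le\log^+|\beta_i|_p+\log^+|\beta_j|_p$. The product formula for $\prod_{i\ne j}(\beta_i-\beta_j)$ yields
\[
0\le2m^2\big(\E\,U_R(\alpha-2\beta)+h_0(\beta)\big)-m^2I_R-m(m-1)\log2+O_R(m\log2m).\qedhere
\]
\end{proof}

The second lemma says that most points of bounded height in the plane lie on a few curves.

\begin{lemma}\label{list}
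For all $B,\delta>0$ there is a finite set $\mathcal Q$ of irreducible polynomials in $\Z[x,y]$ with the following property. For large $N$, all but at most $e^{\delta N^2}$ pairs $(\alpha,\rho)$ with $[\Q(\alpha,\rho):\Q]=N$ and $h(\alpha),h(\rho)\le B$ are zeros of a member of $\mathcal Q$.
\end{lemma}

\begin{proof}
Fix a large integer $k$. Siegel's lemma \cite[Section 2.9]{BG}, applied to one linear equation over a field of degree $N$, gives a nonzero polynomial in $\Z[x,y]$ which vanishes at $(\alpha,\rho)$ and has $\deg_y<k$ and $\deg_x\le\lceil2N/k\rceil$. For large $N$, its coefficients are at most $\exp(O_B(N/k))$ in absolute value. There are $\exp(O_B(N^2/k))$ such polynomials. Let $Q$ be an irreducible factor vanishing at $(\alpha,\rho)$. Define $Q'$ in the same way with $x$ and $y$ interchanged.

If $Q\ne\pm Q'$, these polynomials have $O(N^2)$ common zeros. This case therefore accounts for $\exp(O_B(N^2/k))$ pairs, which is at most $e^{\delta N^2}$ if $k$ is large.

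If $Q=\pm Q'$, then both partial degrees of $Q$ are less than $k$. Let $N>2k^2$. By B\'ezout's theorem, $Q$ is up to a scalar the only polynomial of its bidegree which vanishes at all conjugates of $(\alpha,\rho)$. So its coefficients are proportional to minors of bounded size whose entries have bounded height. This leaves finitely many possibilities for $Q$, independently of $N$.
\end{proof}

Next we show that a variable $x$ has no decomposition into integral algebraic functions of $x$.

\begin{lemma}\label{generic}
Let $P\in\Z[x,T]$ be monic in $T$ of degree $m\ge1$. For $z\in\C$, put $\Phi_P(z)=\frac1m\sum_t|z-2t|^2$, where $t$ runs over the roots of $P(z,T)$ with multiplicity. Then the mean of $\Phi_P$ on the circle $|z|=r$ is at least $r^2$. If equality holds for a transcendental $r$, then $P=T^a(T-x)^{m-a}$ for some $a$.
\end{lemma}

\begin{proof}
The polynomial $W(x,y)=(-2)^mP\big(x,\frac{x-y}2\big)$ has integer coefficients, is monic in $y$, and is congruent to $(y-x)^m$ modulo $2$. The roots of $W(z,y)$ are the numbers $z-2t$. The inequality of arithmetic and geometric means gives $\Phi_P(z)\ge|W(z,0)|^{2/m}$.

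The coefficient of $x^m$ in $W(x,0)$ is odd. So $W(x,0)$ has degree at least $m$, and vanishes at $0$ to order at most $m$. By Jensen's formula, its geometric mean on $|z|=r$ is at least $r^m$: use the highest term if $r\ge1$ and the lowest term if $r\le1$. This proves the inequality.

Suppose that equality holds. Then for $|z|=r$ all roots of $W(z,y)$ have modulus $r$. In particular $|W(z,0)|=r^m$, and Parseval's identity gives $W(x,0)=\pm x^m$. Complex conjugation acts on the circle as $z\mapsto r^2/z$, so we obtain the identity
\[
\pm x^my^m\,W(r^2/x,r^2/y)=r^{2m}W(x,y).
\]
For the coefficients of $W$ it reads $\pm r^{2(i+j)}w_{ij}=r^{2m}w_{m-i,m-j}$. If $r$ is transcendental, $W$ must be homogeneous of degree $m$. Hence $P=\prod_i(T-\tau_ix)$, where the $\tau_i$ form a Galois-stable set of algebraic integers with $|1-2\tau_i|=1$. Every point of this circle other than $1$ has modulus less than $1$, so each $\tau_i$ is $0$ or $1$.
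\end{proof}

\begin{proposition}\label{lower}
There are at least $2^{n^2/2-o(n^2)}$ indecomposable algebraic integers of degree $n$.
\end{proposition}

\begin{proof}
Fix a transcendental $R$ with $\sqrt e<R<R_0$, and a number $t$ with $R^2/2<t<2\sqrt e$.

\emph{Step 1: the shape of a decomposition.} Let $\alpha\in\overline\Z$ have degree $n$ and $q(\alpha)\le t$, and put $F=\Q(\alpha)$. Suppose that $\beta\in\overline\Z$ satisfies $q(\alpha-2\beta)\le q(\alpha)$. By \eqref{moment} and Lemma \ref{degree}, both with radius $R_0$, the degree of $\beta$ over $F$ is bounded in terms of $t$. Also $q(\beta)\le t$. So $\alpha$ and the coefficients $\gamma\in\OO_F$ of the minimal polynomial of $\beta$ over $F$ have height at most some $B=B(t)$. Let $\mathcal Q$ be given by Lemma \ref{list} with $\delta=1/10$. Apart from at most $e^{n^2/10}$ \emph{exceptional} $\alpha$, each pair $(\alpha,\gamma)$ is a zero of some $Q\in\mathcal Q$. For large $n$, this $Q$ involves $y$.

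\emph{Step 2: congruence conditions.} We impose congruences on the minimal polynomial $f$ of $\alpha$ which rule out all $Q\in\mathcal Q$ not of the form $\pm(y-b(x))$ with $b\in\Z[x]$.

First let $Q=cy-b(x)$, where $c$ is an integer divisible by a prime $p$. Then $b\not\equiv0\pmod p$. We require that $f$ have an irreducible factor modulo $p$ of a fixed degree exceeding all degrees in $\mathcal Q$. Then $b(\alpha)$ is a unit at some prime of $F$ above $p$, so $b(\alpha)/c\notin\OO_F$.

For each remaining $Q$, there are infinitely many primes $p$ for which $Q(a,y)$ has no root modulo $p$ for some $a\in\Z$. If $\deg_yQ\ge2$, this follows from Hilbert's irreducibility theorem and Chebotarev's theorem. If $Q=c(x)y-b(x)$ with $c$ nonconstant, take a large prime dividing a value $c(a)$. We choose a new prime $p$ for each such $Q$, and require that $a$ be a simple root of $f$ modulo $p$. Then some homomorphism $\OO_F\to\mathbb F_p$ sends $\alpha$ to $a$, so $Q(\alpha,\gamma)\ne0$ for all $\gamma\in\OO_F$.

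Finally, we require that $f$ be Eisenstein at one more prime. For each large $n$, all these conditions hold on some residue class of monic polynomials modulo an integer $D$ independent of $n$. For nonexceptional $\alpha$ with $f$ in this class, the minimal polynomial of any $\beta$ from Step 1 is $P(\alpha,T)$, with $P$ in a fixed finite subset of $\Z[x,T]$. Consequently
\begin{equation}\label{phi}
q(\alpha-2\beta)=\E\,\Phi_P(\alpha).
\end{equation}

\emph{Step 3: the family.} Fix a large integer $K$ and put $r_i=R\sqrt{1-(i-\frac12)/K}$ for $1\le i\le K$. Let $\mu$ be the average of the uniform measures on the circles $|z|=r_i$. Its second moment is $R^2/2$, and $U_\mu(0)\ge\log R-\frac12>0$. Put
\[
A_s=\prod_{j=1}^s r_{\lceil jK/n\rceil}\qquad(0\le s\le n).
\]
The sequence $\log A_s$ is concave, starts at $0$ and ends at $nU_\mu(0)+O(1)$. So $A_s\ge1$ for large $n$. Consider the polynomials $f=x^n+\sum_{s\ge1}a_sx^{n-s}$ in our residue class with $A_s\le a_s\le(2D+1)A_s$. Their number is at least $\prod_sA_s=\exp((\kappa+o(1))n^2)$, where
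\[
\kappa\longrightarrow\int_0^1(1-u)\log\big(R\sqrt{1-u}\big)\,du=\frac{I_R}2\qquad\text{as }K\to\infty .
\]
Since $I_R/2>1/8$, we may assume that $\kappa>1/10$.

The roots of these polynomials are bounded independently of $n$. We claim that they are equidistributed with respect to $\mu$ as $n\to\infty$. Let $\nu$ be a weak limit of the normalized zero measures of a sequence of them. We have $\max_sA_s|z|^{n-s}=\exp(nU_\mu(z)+O(1))$. The upper bounds on $a_s$ thus give $U_\nu\le U_\mu$. The lower bounds, Cauchy's estimate and Hartogs' lemma show that equality holds at some point of every circle centred at $0$. As $U_\nu-U_\mu$ is subharmonic off the support of $\mu$, it vanishes there by the maximum principle. Hence $\nu=\mu$.

In particular, for large $n$ every root $\alpha$ satisfies $q(\alpha)\le t$. Suppose that $\alpha$ is nonexceptional and that $q(\alpha-2\beta)\le q(\alpha)$ for some $\beta\in\overline\Z\setminus\{0,\alpha\}$. The polynomial $P$ in \eqref{phi} is then not of the form $T^a(T-x)^{m-a}$. Lemma \ref{generic} gives $\int\Phi_P\,d\mu>\int|z|^2d\mu$. Only finitely many $P$ occur and each $\Phi_P$ is continuous, so $q(\alpha-2\beta)>q(\alpha)$ for large $n$, a contradiction.

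We have found $\exp((\kappa+o(1))n^2)$ indecomposable integers of degree $n$. It remains to let $K\to\infty$ and $R\to R_0$.
\end{proof}

\section{Estimates for the number of points on curves}

All our upper bounds come from the following proposition.

\begin{proposition}\label{count}
Let $\pi\colon C'\to C$ be a finite morphism of curves of degree $m$. Let $M$ be a Hermitian line bundle of degree $d>0$ on a model of $C'$, with a continuous semipositive metric, and let $A\in\R$. The number of closed points $P\in C$ of degree $N$ with $M\cdot\pi^*P\le AN$ is at most $\exp((\max(\theta,0)+o(1))N^2)$, where
\[
\theta=\frac Ad-\frac{mM^2}{2d^2}.
\]
\end{proposition}

\begin{proof}
We may assume that $\pi$ extends to a morphism of models $\CC'\to\CC$ and that $M$ is defined on $\CC'$. Let $k$ be the field of constants of $C$. The measure $\nu=\pi_*c_1(M)$ on $C(\C)$ is positive, has continuous local potentials, and gives the same mass to each connected component. Fix $\varepsilon>0$. We split the points $P$ into $N^{O_\varepsilon(1)}$ classes and estimate the size of one class $\mathcal P$.

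\emph{Step 1: finite places.} The points $P$ have bounded height. For a fixed divisor $D_0$ of positive degree, the class of $(\deg D_0)P-ND_0$ therefore has N\'eron--Tate height $O(N^2)$. By the Mordell--Weil theorem, the points lie in $N^{O(1)}$ linear equivalence classes. The class of $\overline P$ in $\operatorname{Pic}(\CC)$ is determined up to finitely many possibilities by the class of $P$ and by the intersection numbers of $\overline P$ with the components of the reducible fibres. These numbers are $O(N)$. So we may assume that
\[
\overline P=\operatorname{div}(s_P)\qquad(P\in\mathcal P)
\]
for sections $s_P$ of a single line bundle on $\CC$.

The divisor $\pi^*\overline P-\overline{\pi^*P}$ is supported on the finitely many curves contracted by $\pi$. Their intersection matrix is negative definite, so its multiplicities are $O(N)$. We may thus assume that this divisor is the same for all $P\in\mathcal P$.

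\emph{Step 2: infinite places.} Choose $P_0\in\mathcal P$. On each component $X$ of $C(\C)$, fix a Green function $g(z,\zeta)$ with singularity $\log|z-\zeta|$. On $X$ we have
\[
\log|s_P/s_{P_0}|=c_{P,X}+\sum_{z\in P(\C)\cap X}g(z,\cdot)-\sum_{z\in P_0(\C)\cap X}g(z,\cdot)
\]
with constants $c_{P,X}$. By Step 1, the pull-back of $s_P/s_{P_0}$ has divisor $\overline{\pi^*P}-\overline{\pi^*P_0}$ on $\CC'$. Hence
\[
\int\log|s_P/s_{P_0}|\,d\nu=M\cdot\pi^*P-M\cdot\pi^*P_0=O(N),
\]
and so $\sum_Xc_{P,X}=O(N)$. By Dirichlet's unit theorem, we can multiply $s_P$ by a unit of $\OO_k$ so that every $c_{P,X}$ is $O(N)$.

Partition each $X$ into finitely many cells of diameter at most $\eta$. We may assume that the integers $\lfloor c_{P,X}\rfloor$, and the numbers of points of $P(\C)$ in the cells, do not depend on $P\in\mathcal P$. Let $g_\eta(z,\zeta)$ be the maximum of $g(z',\zeta)$ over $z'$ at distance at most $\eta$ from $z$. Then on $X$,
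\[
\max_{P\in\mathcal P}\log|s_P/s_{P_0}|\le1+\sum_{z\in P_0(\C)\cap X}\big(g_\eta(z,\cdot)-g(z,\cdot)\big).
\]
The function $z\mapsto\int_Xg(z,\cdot)\,d\nu$ is continuous. By Dini's theorem, $\int_Xg_\eta(z,\cdot)\,d\nu$ converges to it uniformly as $\eta\to0$. For small $\eta$ we conclude that
\begin{equation}\label{close}
\int\max_{P\in\mathcal P}\log|s_P/s_{P_0}|\,d\nu\le\varepsilon N+O(1).
\end{equation}

\emph{Step 3: intersection numbers.} Assume that $\#\mathcal P\ge2$, so that the $s_P$ have no common zero on $C$. On a model dominating $\CC$, they generate a line bundle $L$ of degree $N$. We give it the smooth metric $\|s\|=|s|\big(\sum_P|s_P|^{2l}\big)^{-1/2l}$, where $l\ge\log\#\mathcal P$ is an integer. The curvature is semipositive and the generating sections $s_P$ have norm at most $1$. Hence $L$ is nef.

We compute $\pi^*L\cdot M$ on a common model of $C'$, using the section $s_{P_0}$. By Step 1, all $\pi^*s_P$ vanish to the same order along each vertical curve of $\CC'$. So the divisor of $s_{P_0}$ as a section of $\pi^*L$ consists of $\overline{\pi^*P_0}$ and of curves contracted in $\CC'$. The bundle $M$ has degree zero on the latter. Together with \eqref{close}, this gives
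\[
\pi^*L\cdot M=M\cdot\pi^*P_0-\int\log\|s_{P_0}\|\,d\nu\le(A+\varepsilon)N+O(1).
\]
The bundle $d\,\pi^*L-mNM$ has degree zero, so the Hodge index theorem yields
\[
d^2mL^2-2dmN\,(\pi^*L\cdot M)+m^2N^2M^2\le0 .
\]
Thus $L^2\le2(\theta+\varepsilon/d)N^2+O(N)$. The $s_P$ are distinct sections of norm at most $1$, and the bound of Yuan and Zhang gives $\log\#\mathcal P\le(\theta+\varepsilon/d+o(1))N^2$.
\end{proof}

We record three special cases. The constants in parts (b) and (c) are smaller than $\frac12\log2=0.3465\ldots$

\begin{corollary}\label{cases}
The number of $\alpha\in\overline\Z$ of degree $n$ is at most $\exp((\theta+o(1))n^2)$ under each of the following conditions.
\begin{enumerate}[(a)]
\item We have $q(\alpha)\le R^2/2$, for a fixed $R\ge\sqrt e$. Here $\theta=I_R/2$.
\item We have $q(\alpha)\le4$ and $\alpha=x(P)$ for a point $P\in C(\Q(\alpha))$, where $C$ is a fixed curve and $x\colon C\to\PP^1$ has degree at least $2$. Here $\theta=0.2$.
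\item We have $q(\alpha)\le4$ and $\E_2\min(v(H(\alpha)),g)\ge g/2$, for a fixed monic $H\in\Z[x]$ of degree $g\ge1$. Here $\theta=0.31$.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case $\pi$ is the identity. For (a), take $M=M_R$ and $A=I_R$, as allowed by \eqref{moment}.

Put $I=I_{\sqrt8}<0.79$. If $q(\alpha)\le4$, then $h_{\sqrt8}(\alpha)\le I$. For (b), take $M=x^*M_{\sqrt8}$ and $A=I$. Then $d=\deg x$ and $M^2=dI$, so the exponent is $I/(2d)<0.2$.

For (c), choose a model dominating $\PP^1_\Z$ on which the finite subscheme $\operatorname{Spec}\Z[x]/(H,2^g)$ becomes a Cartier divisor $V$. This subscheme is a complete intersection of length $g^2$. Hence $V^2=-g^2\log2$ and $M_{\sqrt8}\cdot V=0$. Moreover,
\[
V\cdot\alpha=n\log2\cdot\E_2\min(v(H(\alpha)),g).
\]
For $M=M_{\sqrt8}-\frac1{2g}V$ we get $M^2=I-\frac14\log2$ and $M\cdot\alpha\le(I-\frac14\log2)n$. The exponent is $\frac12(I-\frac14\log2)<0.31$.
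\end{proof}

\section{Indecomposable integers of large length}

We first show that a long indecomposable $\alpha$ forces the existence of an algebraic number which is nearly integral and close to $\alpha/2$. The rounding of the leading coefficients in the proof is borrowed from \cite{FS}.

\begin{proposition}\label{obstruction}
Let $\alpha$ be indecomposable. Let $\lambda$ be a rotation-invariant, compactly supported probability measure with $I_\lambda\ge\log2$ and $\int|z|^2d\lambda<q(\alpha)$. Then there is an algebraic number $\beta$ with
\[
\E\,U_\lambda(\alpha-2\beta)+h_0(\beta)<\log2 .
\]
\end{proposition}

\begin{proof}
Suppose that there is no such $\beta$. Convolution with a radial mollifier of small support decreases neither $U_\lambda$ nor $I_\lambda$, so we may assume that $U_\lambda$ is smooth. Let $F=\Q(\alpha)$ have degree $n$, and put $u(z)=U_\lambda(2z)-\log2$. Then $u(z)\ge\log|z|$, with equality for large $|z|$.

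Fix $0<\varepsilon<1$. Let $T$ be the coordinate on $\PP^1_{\OO_F}$ and put $z=T-\alpha/2$. We give $\OO(1)$ the metric $-\log\|1\|=u(z)+\varepsilon$ at each embedding of $F$. This metric is smooth and semipositive, and the self-intersection is $n(I_\lambda-\log2+2\varepsilon)>0$. The point $\infty$ has normalized height $\varepsilon$. By our assumption, every other algebraic point has normalized height at least $\varepsilon$. Zhang's theorem shows that, for large $k$, the polynomials of degree at most $k$ in $\OO_F[T]$ have a $\Z$-basis whose members are bounded by $e^{k(u(z)+\varepsilon)}$ at every embedding.

Put $l=\lceil2\varepsilon k\rceil$. We choose $c_1,\dots,c_{l-1}\in F\otimes\R$ successively so that the coefficients of $T^{k+1},\dots,T^{k+l}$ in
\[
S=z^{k+l}+c_1z^{k+l-1}+\dots+c_{l-1}z^{k+1}
\]
belong to $\OO_F$. This can be done with all $c_i$ bounded by a constant $c_F$ depending only on $F$. We round the remaining part of $S$ using the basis above. The result is a monic $P\in\OO_F[T]$ of degree $k+l$ such that, at every embedding,
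\[
|P-S|\le n(k+1)e^{k(u(z)+\varepsilon)} .
\]

Choose $B\ge\max(e,2c_F+1)$, independently of $\varepsilon$, such that $u(z)=\log|z|$ for $|z|\ge B$. In this region $|S|\ge\frac12e^{2\varepsilon k}|z|^k$, so for large $k$ all zeros of $P$ satisfy $|z|<B$. For $|z|\le B$ we have $|S|\le2B^l|z|^k$, and hence
\[
\frac{\log|P|}{k+l}\le u(z)+O(\varepsilon).
\]
Let $z_1,\dots,z_{k+l}$ be the values of $z$ at the zeros of $P$, for a given embedding. By Jensen's formula,
\[
\frac1{k+l}\sum_i\log\max(r,|z_i|)\le\int\log\max(r,|\zeta|/2)\,d\lambda(\zeta)+O(\varepsilon)\qquad(0<r\le B).
\]
We multiply by $4r$ and integrate over $[0,B]$. Since
\[
\int_0^B4r\log\max(r,s)\,dr=2B^2\log B-B^2+s^2\qquad(0\le s\le B),
\]
the mean of $|2z_i|^2$ is at most $\int|\zeta|^2d\lambda+O(\varepsilon)$. Averaging over the embeddings, we find a root $\beta\in\overline\Z$ of $P$ with $q(\alpha-2\beta)\le\int|\zeta|^2d\lambda+O(\varepsilon)$. For small $\varepsilon$ this is less than $q(\alpha)$, which contradicts the indecomposability of $\alpha$.
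\end{proof}

The uniform measure on the circle $|z|=2$ has $U_\lambda\ge\log2$ everywhere. So we recover the known bound $q(\alpha)\le4$ for indecomposable $\alpha$.

\begin{proposition}\label{upper}
For every $R>R_0$ there is $\theta<\frac12\log2$ such that, for large $n$, at most $e^{\theta n^2}$ indecomposable algebraic integers of degree $n$ satisfy $q(\alpha)>R^2/2$.
\end{proposition}

\begin{proof}
Call a set of algebraic integers \emph{negligible} if it satisfies a bound of this form. A finite union of negligible sets is negligible.

Let $\alpha$ be indecomposable of degree $n$, with $R^2/2<q(\alpha)\le4$, and put $F=\Q(\alpha)$. Proposition \ref{obstruction} gives $\beta$ such that $\rho=\alpha-2\beta$ satisfies
\begin{equation}\label{obs}
\E\,U_R(\rho)+h_0(\beta)<\log2 .
\end{equation}
Since $I_R>\log2$, Lemma \ref{degree} shows that $[F(\rho):F]\le m_0$, where $m_0$ depends only on $R$.

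Put $v^*(t)=\min(1,\max(0,v(t)))$ for $t\in\C_2$. As $\alpha$ is integral, we have $\log^+|\beta|_p=\log^+|\rho|_p$ for odd $p$, while
\[
\log^+|\beta|_2=\log^+|\rho|_2+(1-v^*(\rho-\alpha))\log2 .
\]
Thus \eqref{obs} is equivalent to
\begin{equation}\label{obs2}
h_R(\rho)<\log2\cdot\E_2\,v^*(\rho-\alpha).
\end{equation}
In particular $h(\rho)\le h_R(\rho)<\log2$, and $h(\alpha)$ is bounded as well. We apply Lemma \ref{list} with $\delta=1/(4m_0^2)$. After discarding a negligible set, it suffices to treat those $\alpha$ for which $Q(\alpha,\rho)=0$, where $Q\in\Z[x,y]$ is one fixed irreducible polynomial. Put $d=\deg_xQ$ and $m=\deg_yQ$. For large $n$ we have $m\ge1$, and $\alpha$ is a root of neither the leading coefficient nor the discriminant of $Q$ with respect to $y$.

Suppose that $Q(\alpha,y)$ is reducible over $F$. Then a decomposition group above $\alpha$ is a proper subgroup of the Galois group of $Q$ over $\Q(x)$. Its fixed field defines one of finitely many covers of $\PP^1$ of degree at least $2$, and this cover has an $F$-point above $\alpha$. These $\alpha$ form a negligible set by Corollary \ref{cases}(b).

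From now on, let $Q(\alpha,y)$ be irreducible over $F$. For a conjugate $a\in\C_2$ of $\alpha$, put
\[
\varphi(a)=\sum_{i=1}^mv^*(t_i),
\]
where $t_1,\dots,t_m$ are the roots of $Q(a,a+T)$. Then \eqref{obs2} becomes
\begin{equation}\label{obs3}
m\,h_R(\rho)<\log2\cdot\E_2\,\varphi(\alpha).
\end{equation}
We distinguish two cases.

\emph{Case 1: $\E_2\,\varphi(\alpha)\le(d+m)/2$.} We have $h_R(\rho)\ge\log R-\frac12>\log2-\frac14>\frac12\log2$, so \eqref{obs3} forces $d\ge1$. Let $C'$ be the curve whose function field is defined by $Q$. We apply Proposition \ref{count} to $\pi=x\colon C'\to\PP^1$ and $M=y^*M_R$. The bundle $M$ has degree $d$, and $M^2=dI_R$. The fibre $\pi^*\alpha$ is the single closed point $(\alpha,\rho)$ of degree $mn$. By \eqref{obs3}, we can take $A=\frac12(d+m)\log2$. The resulting exponent is
\[
\frac{(d+m)\log2-mI_R}{2d}=\frac{\log2}2-\frac m{2d}(I_R-\log2)<\frac{\log2}2 .
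\]
So these $\alpha$ form a negligible set.

\emph{Case 2: $\E_2\,\varphi(\alpha)>(d+m)/2$.} Since $\varphi\le m$, we have $d<m$. The reduction of $Q$ modulo $2$ is nonzero. Write it as $(y-x)^jQ_1$ with $Q_1(x,x)\ne0$. Then $j\le d$, and the integer $g=d+m-2j$ satisfies $g\ge m-j>0$. Let $G\in\Z[x]$ be the coefficient of $T^j$ in $Q(x,x+T)$. Its reduction modulo $2$ is $Q_1(x,x)$, which is nonzero of degree $g'\le g$.

For a conjugate $a\in\C_2$ of $\alpha$, the polynomial $Q(a,a+T)$ has integral coefficients. By Gauss's lemma,
\[
Q(a,a+T)=c\prod_{v(t_i)\ge0}(T-t_i)\prod_{v(t_i)<0}(1-T/t_i)\qquad\text{with }v(c)\ge0 .
\]
Every term in the coefficient of $T^j$ contains all but at most $j$ of the integral $t_i$ as factors. Hence $v(G(a))\ge\varphi(a)-j$. We also have $\varphi(a)-j\le m-j\le g$. It follows that
\[
\E_2\min(v(G(\alpha)),g)\ge\E_2\,\varphi(\alpha)-j>g/2 .
\]
By Hensel's lemma, $G=G_0G_1$ in $\Z_2[x]$, where $G_0$ is monic of degree $g'$ and $G_1\equiv1\pmod2$. Choose a monic $H\in\Z[x]$ of degree $g$ with $H\equiv x^{g-g'}G_0\pmod{2^g}$. It depends only on $Q$, and $\min(v(H(a)),g)\ge\min(v(G(a)),g)$. These $\alpha$ therefore form a negligible set by Corollary \ref{cases}(c).
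\end{proof}

It remains to put the estimates together.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{lower} gives the lower bound in (a). For $R>R_0$, Corollary \ref{cases}(a) and Proposition \ref{upper}, summed over the degrees up to $n$, give $\log N(n)\le(I_R/2+o(1))n^2$. Letting $R\to R_0$ proves (a).

For (b), we may assume that $\varepsilon<1$. Apply Corollary \ref{cases}(a) with $R^2/2=2\sqrt e-\varepsilon$, and Proposition \ref{upper} with $R^2/2=2\sqrt e+\varepsilon$. We obtain $\theta<\frac12\log2$ such that, for large $n$, at most $e^{\theta n^2}$ indecomposable integers of degree at most $n$ satisfy $|q(\alpha)-2\sqrt e|>\varepsilon$. Comparison with (a) finishes the proof.
\end{proof}

\begin{thebibliography}{BG}

\bibitem[BG]{BG} E. Bombieri, W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem[Fa]{Fa} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. 119 (1984), 387--424.

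\bibitem[FS]{FS} M. Fekete, G. Szeg\H{o}, \emph{On algebraic equations with integral coefficients whose roots belong to a given point set}, Math. Z. 63 (1955), 158--172.

\bibitem[vG]{vG} D. M. H. van Gent, \emph{Indecomposable algebraic integers}, arXiv preprint, 2021.

\bibitem[Hr]{Hr} P. Hriljac, \emph{Heights and Arakelov's intersection theory}, Amer. J. Math. 107 (1985), 23--38.

\bibitem[OS]{OS} B. J. Orloski, N. Talebizadeh Sardari, \emph{Limiting distributions of conjugate algebraic integers}, arXiv preprint, 2023.

\bibitem[Sm]{Sm} A. Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. 200 (2024), 71--122.

\bibitem[YZ]{YZ} X. Yuan, T. Zhang, \emph{Effective bound of linear series on arithmetic surfaces}, Duke Math. J. 162 (2013), 1723--1770.

\bibitem[Zh]{Zh} S. Zhang, \emph{Positive line bundles on arithmetic surfaces}, Ann. of Math. 136 (1992), 569--587.

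\end{thebibliography}

\end{document}
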